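\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ua}{{\bf a}}
\newcommand{\ub}{{\bf b}}
\newcommand{\uc}{{\bf c}}
\newcommand{\uI}{{\bf I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}
\newcommand{\type}[1]{^{[#1]}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cor}{cor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
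\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\begin{document}
\title[The optimal dimension in the inverse theorem]{The optimal dimension in the inverse theorem for uniformity seminorms on $\ell^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Host and Kra showed that the $k$-uniformity seminorm of a bounded sequence can be recovered, up to any error $\delta$, by testing the sequence against one $(k-1)$-step nilsequence of dual norm one. Their theorem gives no control on the nilmanifold. We determine the dimension that is needed. For sequences bounded by one it lies between $(c/\delta)^\kappa$ and $(C/\delta)^\kappa$, where $\kappa=\max(4,2^{k-1})$ and $c,C$ are absolute constants. The same holds for approximation by a nilsystem in the ergodic Structure Theorem. As an application, we obtain this exponent for approximation by a nilsequence in the Gowers norm on an interval, where known inverse theorems give a quasipolynomial dimension.
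\end{abstract}

\maketitle

\section{Introduction}

\subsection{Seminorms and nilsequences}
The norms of Gowers~\cite{G} and the ergodic seminorms of Host and Kra~\cite{HK1} are both averages over $k$-dimensional parallelepipeds. In~\cite{HK2}, Host and Kra carried this construction over to bounded sequences and found an exact duality for it. Their Direct Theorem bounds the correlation of a sequence $\ua$ with a smooth $(k-1)$-step nilsequence $\ub$ by $\norm\ua_{U(k)}\nnorm\ub_k^*$. Their Inverse Theorem says that for every $\delta>0$, some $\ub$ of dual norm one attains this bound to within $\delta$.

The nilmanifold carrying $\ub$ is taken from an inverse limit, and its dimension is not estimated. We show that an optimal bound for this dimension is
$$
(C/\delta)^{\kappa}\ ,\qquad\text{where }\kappa=\max(4,2^{k-1})\ .
$$
Only the absolute constant $C$ can be improved.

\subsection{Quantitative inverse theorems}
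Most later work concerns the Gowers norm on an interval $[N]$. Green, Tao and Ziegler~\cite{GTZ} proved that a function bounded by one, with $U^k[N]$-norm at least $\delta$, correlates with a nilsequence of bounded complexity. Manners~\cite{M} gave bounds for all $k$. Leng, Sah and Sawhney~\cite{LSS1} obtained dimension $\log^{O(1)}(1/\delta)$ and correlation $\exp(-\log^{O(1)}(1/\delta))$. Over finite fields, Green and Peluse~\cite{GP} recently obtained polynomial correlation for $k=4$.

Such theorems find some of the structure of a function, whereas the theorem of~\cite{HK2} accounts for its whole seminorm. One passes from the first kind of statement to the second by iteration, and the number of steps is a power of the inverse of the correlation. Starting from~\cite{LSS1}, this gives total dimension $\exp(\log^{O(1)}(1/\delta))$; see~\cite[Section~3]{LSS2}.

In the ergodic direction, Tao~\cite{T} and Van Den Eeckhaut~\cite{V} explain how the finite inverse theorem leads to the Structure Theorem. Candela and Szegedy~\cite{CS} prove qualitative inverse theorems of bounded complexity for functions on nilmanifolds. Eisner and Tao~\cite{ET} treat nearly maximal seminorms, and Eisner and Zorin-Kranich~\cite{EZ} make the direct estimate quantitative. We know of no earlier polynomial bound for the dimension in the theorem of~\cite{HK2} when $k\geq3$.

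\subsection{The method}
We begin with a nilsystem of arbitrary dimension, supplied by~\cite{HK1}, and cut it down. After the usual energy increment, we may assume that the projection of $f$ on a quotient of dimension $D$ has energy at most $\eps D$. We then replace $f$ by an average of its translates that is extremal for the balance between the seminorm and the $L^2$ norm. At such a point, the Hessian of the seminorm is large in every direction tangent to the orbit. Since the Hessian is a Hilbert--Schmidt form, there cannot be many such directions. This gives the exponent $2^k$. Applying the same argument a second time, to the tangent vectors themselves, gives $2^{k-1}$.

The extremal point is built as in the ordering principle of Brezis and Browder~\cite{BB}. Averaging over an isotropic family of directions was suggested by Forster's transform~\cite{F} and Eldan's stochastic localization~\cite{E}, although neither is used.

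\subsection{Organization of the paper}
The results are stated in Section~\ref{sec:summary}, and Section~\ref{sec:tools} collects the background. Section~\ref{sec:var} contains the variational principle and Section~\ref{sec:diffuse} the main estimate. The upper bounds are deduced in Section~\ref{sec:inverse} and shown to be optimal in Section~\ref{sec:examples}. Section~\ref{sec:finite} deals with intervals. Two facts on nilpotent groups are proved in the Appendix.

\section{Summary of the results}\label{sec:summary}

\begin{notation}
Throughout, $k\geq2$ and $d\geq1$ are integers,
$$
K=2^k\ ,\qquad \kappa=\max(4,2^{k-1})\ ,\qquad e(t)=\exp(2\pi it)\ .
$$
Vertices of the cube $\{0,1\}^k$ are written $\omega$, and $|\omega|=\omega_1+\dots+\omega_k$. A \emph{facet} is a set $\{\omega_i=0\}$ or $\{\omega_i=1\}$.
\end{notation}

\subsection{The seminorms and the dual norm}
Let $\ua=(a_n\colon n\in\Z)$ be bounded and let $C$ denote complex conjugation. Suppose that $\uI$ is a sequence of intervals, with lengths tending to infinity, on which the averages of $\prod_\omega C^{|\omega|}a_{n+\omega\cdot h}$ converge to a limit $c_h$ for each $h\in\Z^k$. Following~\cite{HK2}, set
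$$
\norm\ua_{\uI,k}^{K}=\lim_{H\to\infty}H^{-k}\sum_{h\in[0,H)^k}c_h\ ,\qquad
\norm\ua_{U(k)}=\sup_{\uI}\norm\ua_{\uI,k}\ .
$$
We write
$$
\cor(\ua,\ub)=\lim_{N\to\infty}\sup_{M\in\Z}\Bigl|\frac1N\sum_{n=M}^{M+N-1}a_nb_n\Bigr|\ .
$$

A \emph{smooth $(k-1)$-step nilsequence of dimension at most $d$} is a sequence $b_n=F(S^ny_0)$, where $(Y,\nu,S)$ is an ergodic $(k-1)$-step nilsystem with $\dim Y\leq d$, $y_0\in Y$, and $F$ is smooth. As in~\cite{HK2}, $Y$ need not be connected. The \emph{dual norm} $\nnorm\ub_k^*$ is the supremum of $|\int F\phi\,d\nu|$ over continuous $\phi$ whose ergodic seminorm satisfies $\nnorm\phi_k\leq1$.

Theorems~2.13 and~2.16 of~\cite{HK2} assert that the $\limsup$ of the absolute values of the averages of $a_nb_n$ on $\uI$ is at most $\norm\ua_{\uI,k}\nnorm\ub_k^*$, and that
\begin{equation}\label{eq:duality}
\norm\ua_{U(k)}=\sup\bigl\{\cor(\ua,\ub)\colon \nnorm\ub_k^*=1\bigr\}\ ,
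\end{equation}
where $\ub$ ranges over smooth $(k-1)$-step nilsequences of all dimensions.

\subsection{The case $k=2$}
Here $\nnorm f_2$ is the $\ell^4$ norm of the Fourier coefficients of $f$ on the Kronecker factor. If $|f|\leq1$ and we remove the $d$ largest coefficients, the remaining ones have modulus at most $d^{-1/2}$, and hence $\ell^4$ norm at most $d^{-1/4}$. The corresponding $d$ eigenfunctions generate a rotation of dimension at most $d$. The theorems below extend this observation to all orders.

\subsection{Main results}

\begin{theorem}[Inverse Theorem with bounded dimension]\label{th:inverse}
If $\norm\ua_\infty\leq1$, there is a smooth $(k-1)$-step nilsequence $\ub$ of dimension at most $d$ with
$$
\nnorm\ub_k^*=1\quad\text{and}\quad\cor(\ua,\ub)\geq\norm\ua_{U(k)}-21\,d^{-1/\kappa}\ .
$$
\end{theorem}

\begin{theorem}[Optimality]\label{th:lower}
For all $k$ and $d$ there is an almost periodic sequence $\ua$ with $\norm\ua_\infty\leq1$ such that
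$$
\cor(\ua,\ub)\leq\norm\ua_{U(k)}-\tfrac1{40}\,d^{-1/\kappa}
$$
for every smooth $(k-1)$-step nilsequence $\ub$ of dimension at most $d$ with $\nnorm\ub_k^*=1$.
\end{theorem}

Thus for $\delta<1/40$, the least dimension that guarantees an error of at most $\delta$ lies between $(40\delta)^{-\kappa}$ and $\lceil(21/\delta)^\kappa\rceil$. Theorem~\ref{th:inverse} comes from a statement about systems.

\begin{theorem}[Structure Theorem with bounded dimension]\label{th:structure}
Let $(X,\mu,T)$ be ergodic and let $|f|\leq1$. Then $X$ has a factor $Y$ that is a $(k-1)$-step nilsystem of dimension at most $d$, with
$$
\nnorm{f-\E(f\mid Y)}_k\leq20\,d^{-1/\kappa}\ .
$$
\end{theorem}

This is optimal as well, since the deduction in Section~\ref{sec:inverse} would turn a constant below $1/40$ here into a contradiction with Theorem~\ref{th:lower}. We also get a quantitative form of~\cite[Theorem~2.19]{HK2}.

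\begin{corollary}\label{cor:decomp}
Let $\norm\ua_\infty\leq1$. Assume that for every $(k-1)$-step nilsequence $\uc$, the averages of $a_nc_n$ converge on every sequence of intervals with lengths tending to infinity. Then $\norm{\ua-\ua'}_{U(k)}\leq21\,d^{-1/\kappa}$ for some smooth $(k-1)$-step nilsequence $\ua'$ of dimension at most $d$.
\end{corollary}

\subsection{An application to Gowers norms}
In the next statement, polynomial nilsequences $F(g(n)\Gamma)$, their degree and complexity, and the norm $U^k[N]$ are as defined by Green and Tao~\cite{GT}.

\begin{theorem}\label{th:finite}
There is $M=M(k,d)$ with the following property. For every $N$ and every $f\colon[N]\to[0,1]$, there is a polynomial nilsequence $\psi$ with values in $[0,1]$, of degree at most $k-1$, dimension at most $d+2$ and complexity at most $M$, such that
$$
\norm{f-\psi}_{U^k[N]}\leq20\,d^{-1/\kappa}\ .
$$
For $k\geq3$ there is $c_k>0$ such that this fails, for every choice of $M$, if $20$ is replaced by $c_k$.
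\end{theorem}

Our bounds concern the dimension only. The value of $M(k,d)$ comes from a regularity lemma and is far larger than the complexity bounds in~\cite{LSS1}. In particular, we do not prove the polynomial inverse conjecture for the Gowers norms.

\section{Some tools}\label{sec:tools}

\subsection{Averages over parallelepipeds}
Let $(X,\mu,T)$ be ergodic, let $\mu\type k$ be the measure on $X^{\{0,1\}^k}$ constructed in~\cite{HK1}, and let $\CI\type k$ be its invariant $\sigma$-algebra for the diagonal action of $T$. For real functions put
$$
\Lambda(f_\omega\colon\omega\in\{0,1\}^k)=\int\prod_\omega f_\omega(x_\omega)\,d\mu\type k\ ,\qquad
\Lambda(f)=\Lambda(f,\dots,f)=\nnorm f_k^K\ .
$$
We use the following facts from~\cite[Section~3]{HK1}.
\begin{itemize}
\item The measure $\mu\type k$ is invariant under the symmetries of the cube, and under $T$ applied to the coordinates in any one facet.
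\item We have $|\Lambda(f_\omega)|\leq\prod_\omega\nnorm{f_\omega}_k$ and $\nnorm f_k\leq\norm f_{L^K}$.
\item If $\mu\type{k-\ell}=\int\mu_s\,dP(s)$ is the ergodic decomposition, then $\mu\type k=\int\mu_s\type\ell\,dP(s)$. Also $\mu\type1=\mu\times\mu$.
\item The measure $\mu\type2$ is the relatively independent extension of the Haar measure of $\{z_{00}-z_{01}-z_{10}+z_{11}=0\}\subset Z^4$, where $Z$ is the Kronecker factor.
\end{itemize}

\begin{lemma}\label{lem:indep}
Under $\mu\type k$, any three coordinates are independent with law $\mu$. Consequently, if $A$ is a set of at most six vertices,
\begin{equation}\label{eq:six}
|\Lambda(f_\omega)|\leq\prod_{\omega\in A}\norm{f_\omega}_2\prod_{\omega\notin A}\norm{f_\omega}_\infty\ .
\end{equation}
Under $\mu\type{k-1}$, each coordinate is independent of $\CI\type{k-1}$.
\end{lemma}
\begin{proof}
Given two or three distinct vertices, some facet contains exactly one of them. Applying powers of $T$ to this facet and using ergodicity, we see that this coordinate is independent of the others. For~\eqref{eq:six}, split $A$ into two sets of at most three vertices and use the Cauchy--Schwarz inequality. The last statement follows from the ergodic theorem.
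\end{proof}

\begin{lemma}\label{lem:blocks}
Divide $\{0,1\}^k$ into four blocks according to the values of two fixed coordinates, and let $A$ be the union of two blocks. For $\omega\notin A$, let $f_\omega$ be real and bounded with $\nnorm{f_\omega}_k\leq\theta$. Then
$$
\Bigl\|\E\Bigl(\prod_{\omega\notin A}f_\omega(x_\omega)\Bigm|x_\omega,\ \omega\in A\Bigr)\Bigr\|_2\leq\theta^{K/2}\ .
$$
\end{lemma}
\begin{proof}
By symmetry we may use the last two coordinates. Write $\mu\type k=\int\mu_s\type2\,dP(s)$. The products over the two blocks outside $A$ are functions $F,F'$ on $X^{\{0,1\}^{k-2}}$.

Under $\mu_s\type2$, the conditional expectation of $F\otimes F'$ given the two other positions is a convolution of the projections of $F$ and $F'$ on the Kronecker factor of $\mu_s$, possibly after a reflection. It is evaluated at a uniformly distributed point. Its squared norm is therefore
$$
\sum_\chi|\widehat F(\chi)|^2|\widehat{F'}(\chi)|^2\leq\nnorm F_{\mu_s,2}^2\nnorm{F'}_{\mu_s,2}^2\ .
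$$
The integral $\int\nnorm F_{\mu_s,2}^4\,dP(s)$ is a value of $\Lambda$ at functions of seminorm at most $\theta$, so it is at most $\theta^K$. The same holds for $F'$. Integrating in $s$ and using the Cauchy--Schwarz inequality gives the result.
\end{proof}

For real $a\in L^2(\mu)$ and real bounded $h$, define on $X^{\{0,1\}^{k-1}}$
$$
R(a,h)=\E\Bigl(a(x_0)\prod_{\omega\neq0}h(x_\omega)\Bigm|\CI\type{k-1}\Bigr)\ .
$$
Then $\norm{R(a,h)}_2^2$ is the value of $\Lambda$ with $a$ at two adjacent vertices and $h$ elsewhere. Any two distinct vertices lie in opposite facets. So the Cauchy--Schwarz inequality and symmetry give
\begin{equation}\label{eq:pair}
\bigl|\Lambda(a\text{ at }\omega\text{ and }\omega',\ h\text{ elsewhere})\bigr|\leq\norm{R(a,h)}_2^2\qquad(\omega\neq\omega')\ .
\end{equation}

\subsection{Nilsystems}\label{subsec:nil}
The Structure Theorem of~\cite{HK1} implies that for bounded $f$ and $\eta>0$, the system $X$ has a $(k-1)$-step nilsystem factor $X'$ with $\nnorm{f-\E(f\mid X')}_k<\eta$.

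For an ergodic nilsystem $G/\Gamma$ with translation $\tau$, we always assume that $G$ is generated by $\tau$ and its identity component $G_0$. Then $\mu\type k$ is the Haar measure of a nilmanifold which is uniquely ergodic under the facet actions of $T$, and this measure is invariant under the action of $G$ on any facet~\cite[Appendix~B]{HK2}. The Kronecker factor is $G/[G,G]\Gamma$; see~\cite[Chapter~11]{HK3}.

On an ergodic $(k-1)$-step nilsystem, $\nnorm\cdot_k$ is a norm on continuous functions. For smooth $g$, the dual function $\CD_kg$ is smooth and satisfies $\int g\,\CD_kg=\nnorm g_k^K$. Moreover $|\int\phi\,\CD_kg|\leq\nnorm\phi_k\nnorm g_k^{K-1}$ for bounded $\phi$. These facts are in~\cite[Section~5]{HK2}.

\subsection{The correspondence principle}\label{subsec:corr}
Given a bounded sequence $\ua$, there are a compact metric system $(X,T)$, a transitive point $x_0$, and a continuous $f$ with $a_n=f(T^nx_0)$ and $\norm f_\infty=\norm\ua_\infty$, such that
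$$
\norm\ua_{U(k)}=\sup_{\mu\text{ ergodic}}\nnorm f_{\mu,k}
$$
\cite[Proposition~4.5]{HK2}. If $\ua$ comes from a continuous $f$ on a uniquely ergodic system, then $\norm\ua_{U(k)}=\nnorm f_k$ \cite[Corollary~3.11]{HK2}.

Let $\mu$ be ergodic on $X$ and let $\pi\colon X\to Y$ be a measurable factor map onto a nilsystem $(Y,S)$. By~\cite[Proposition~6.1]{HK2}, there are $y_0\in Y$ and intervals $\uI=(I_j)$ with lengths tending to infinity such that, for all continuous $\phi$ on $X$ and $F$ on $Y$,
\begin{equation}\label{eq:corr}
\frac1{|I_j|}\sum_{n\in I_j}\phi(T^nx_0)F(S^ny_0)\longrightarrow\int\phi\cdot F\circ\pi\,d\mu\ .
\end{equation}

\section{A variational principle}\label{sec:var}

In this section $G$ is a connected Lie group with Lie algebra $\fg$, acting on a real Hilbert space $\CH$ by a strongly continuous orthogonal representation. For a linear subspace $\fn\subset\fg$, let $P_\fn$ be the orthogonal projection on the vectors fixed by $\exp\fn$. Let $C(v)$ be the closed convex hull of the orbit $Gv$.

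\begin{definition}
A vector $v$ is \emph{$\eps$-diffuse} if $\norm{P_\fn v}^2\leq\eps\codim\fn$ for every subspace $\fn\subset\fg$.
\end{definition}

The $\eps$-diffuse vectors form a closed, convex, $G$-invariant set. So if $v$ is $\eps$-diffuse, then so is every element of $C(v)$. The element of least norm in $C(v)$ is $G$-invariant, and taking $\fn=\fg$ shows that it is $0$.

\begin{definition}
Let $v$ be $\eps$-diffuse. A function $F\colon C(v)\to\R$ is \emph{admissible} if it is continuous and $G$-invariant, $F(0)=0$, and for each $w\in C(v)$ there is a Hilbert--Schmidt quadratic form $q_w$ on $\CH$ such that
$$
\tfrac12\bigl(F(m+a)+F(m-a)\bigr)-F(m)=q_w(a)+o(\norm a^2)
$$
as $m+a$ and $m-a$ tend to $w$ in $C(v)$.
\end{definition}

\begin{proposition}\label{prop:var}
Let $v\neq0$ be $\eps$-diffuse, let $F$ be admissible, and let $0<\lambda<F(v)/\norm v$. Then there are a nonzero $w\in C(v)$, an integer $D\geq1$, and orthogonal vectors $a_1,\dots,a_D$ such that:
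\begin{enumerate}
\item $\norm{a_j}^2=\norm w^2/D\leq\eps$ for every $j$;
\item the vector $(a_1,\dots,a_D)\in\CH^D$ is $\eps$-diffuse;
\item $\sum_jq_w(a_j)\geq\lambda\norm w/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{An extremal point.} Put $J(w)=F(w)-\lambda\norm w$ and
$$
A(w)=\{w'\in C(w)\colon J(w')\geq J(w)\}\ .
$$
The set $A(w)$ is closed and $G$-invariant and contains $w$. If $w'\in A(w)$, then $A(w')\subset A(w)$. Let $w_0=v$, and choose $w_{i+1}\in A(w_i)$ with $\norm{w_{i+1}}^2$ within $4^{-i}$ of its infimum on $A(w_i)$.

Since $w_{i+1}\in C(w_i)$, we have $\sup_{\gamma\in G}\langle w_{i+1},\gamma w_i\rangle\geq\norm{w_{i+1}}^2$. Replacing $w_{i+1}$ by a translate, we can therefore arrange that
$$
\norm{w_{i+1}-w_i}^2\leq\norm{w_i}^2-\norm{w_{i+1}}^2+4^{-i}\ .
$$
For $i\geq1$ the right side is at most $5\cdot4^{-i}$, because $w_{i+1}\in A(w_{i-1})$. So $w_i$ converges in norm to a point $w\in\bigcap_iA(w_i)$. By construction, no element of $A(w)$ has smaller norm than $w$. Also $J(w)\geq J(v)>0$, and so $w\neq0$.

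\emph{The orbit of $w$ is differentiable.} For $u\in\fg$ set
$$
m_u=\tfrac12(e^uw+e^{-u}w)\ ,\qquad a_u=\tfrac12(e^uw-e^{-u}w)\ .
$$
Then $m_u\in C(w)$ and $\norm{m_u}^2+\norm{a_u}^2=\norm w^2$. If $a_u\neq0$, then $m_u\notin A(w)$, and hence
$$
F(w)-F(m_u)>\lambda(\norm w-\norm{m_u})\geq\lambda'\norm{a_u}^2\ ,\qquad\text{where }\lambda'=\frac\lambda{2\norm w}\ .
$$
Since $F(m_u\pm a_u)=F(w)$, admissibility gives
\begin{equation}\label{eq:stable}
q_w(a_u)\geq(\lambda'-o(1))\norm{a_u}^2\qquad\text{as }u\to0\ .
\end{equation}

Smooth vectors are dense and $q_w$ is compact. So $q_w$ is within $\lambda'/3$, in operator norm, of a finite sum $q'=\sum_i\pm\langle\cdot,\psi_i\rangle^2$ with smooth vectors $\psi_i$. We have $\langle a_u,\psi_i\rangle=O(|u|)$. For small $u$, inequality~\eqref{eq:stable} now gives
$$
\tfrac13\lambda'\norm{a_u}^2\leq q'(a_u)=O(|u|^2)\ .
$$
Let $\sigma$ be the spectral measure of $w$ for the group $(e^{tu})_{t\in\R}$. We have shown that $\int t^{-2}\sin^2(t\xi)\,d\sigma(\xi)$ stays bounded as $t\to0$. By Fatou's Lemma, $w$ lies in the domain of the generator $\partial_u$, and thus $a_{tu}/t\to\partial_uw$ in norm. Testing against smooth vectors shows that $u\mapsto\partial_uw$ is linear.

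\emph{The tangent space.} Let $W$ be the range of this linear map, let $\fn$ be its kernel, and let $D=\dim W=\codim\fn$. Since $P_\fn w=w$, we have $0<\norm w^2\leq\eps D$. Choose an orthogonal basis $a_1,\dots,a_D$ of $W$ satisfying (1). By~\eqref{eq:stable}, $q_w(a)\geq\lambda'\norm a^2$ on $W$, which gives (3).

Finally let $\fm$ be any subspace of $\fg$. For $u\in\fm$ we have $P_\fm e^{tu}=P_\fm$, so $P_\fm\partial_uw=0$. The restriction of $P_\fm$ to $W$ is thus a contraction of rank at most $\codim\fm$. Hence $\sum_j\norm{P_\fm a_j}^2\leq(\norm w^2/D)\codim\fm$, which gives (2).
\end{proof}

\begin{corollary}\label{cor:var}
Let $v$ be $\eps$-diffuse and let $F$ be admissible. If every $q_w$ has Hilbert--Schmidt norm at most $\beta$, then $F(v)\leq2\beta\sqrt\eps\,\norm v$.
\end{corollary}
\begin{proof}
We may assume that $F(v)>0$. In Proposition~\ref{prop:var},
$$
\sum_jq_w(a_j)\leq\frac{\norm w^2}D\,\beta\sqrt D\leq\beta\sqrt\eps\,\norm w\ .
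$$
So $\lambda\leq2\beta\sqrt\eps$ for every positive $\lambda<F(v)/\norm v$.
\end{proof}

\section{The seminorm of a diffuse function}\label{sec:diffuse}

Let a connected Lie group $G$ act continuously on a compact metric space $E$. Let $(X,\mu,T)$ be ergodic and let $p\colon X\to E$ be measurable. We call the action \emph{compatible with parallelepipeds} if the image of $\mu\type k$ in $E^{\{0,1\}^k}$ is invariant under the action of $G$ on any one facet.

In that case $G$ preserves $p_*\mu$. We let $\CH$ be the real space $L^2(p_*\mu)$, regarded as a subspace of $L^2(\mu)$. Both $\Lambda$ and $\nnorm\cdot_k$ are $G$-invariant on the bounded functions in $\CH$. The basic example is an ergodic nilsystem, with $E=X$ and the action of the identity component of its group.

\begin{theorem}\label{th:diffuse}
Assume that the action is compatible with parallelepipeds. If $f\in\CH$ is $\eps$-diffuse and $|f|\leq1$, then
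$$
\nnorm f_k^{\kappa}\leq\tfrac92\,8^k\,\eps\,\norm f_2\ .
$$
\end{theorem}

\begin{proof}
Put $\theta=\nnorm f_k$ and assume that $\theta>0$. Every $w\in C(f)$ satisfies $|w|\leq1$, $\nnorm w_k\leq\theta$ and $\norm w_2\leq\norm f_2$.

The function $\Lambda$ is admissible on $C(f)$, with
$$
q_w(a)=\sum_{\{\omega,\omega'\}}\Lambda(a\text{ at }\omega\text{ and }\omega',\ w\text{ elsewhere})\ .
$$
Indeed, continuity follows from~\eqref{eq:six}. If $m\pm a\in C(f)$, then $|m|,|a|\leq1$. On expanding $\frac12(\Lambda(m+a)+\Lambda(m-a))$, only terms of even degree in $a$ remain. By~\eqref{eq:six}, those of degree at least four are $O(\norm a_2^4)$, and replacing $m$ by $w$ in the quadratic terms costs $O(\norm a_2^2\norm{m-w}_2)$. By Lemma~\ref{lem:indep}, each term of $q_w$ has a bounded kernel on $(X\times X,\mu\times\mu)$, so $q_w$ is Hilbert--Schmidt.

\subsubsection*{The case $k=2$}
By Lemma~\ref{lem:blocks}, each of the six kernels has $L^2$ norm at most $\theta^2$. Corollary~\ref{cor:var} gives $\theta^4\leq12\theta^2\sqrt\eps\norm f_2$. Thus $\theta^4\leq144\,\eps\norm f_2^2$, which suffices. From now on $k\geq3$, so $\kappa=K/2$.

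\subsubsection*{First use of the variational principle}
Fix $0<\lambda<\theta^K/\norm f_2$. Proposition~\ref{prop:var} gives a nonzero $g\in C(f)$ and a family $a=(a_1,\dots,a_D)$. Set
$$
\Psi_j=R(a_j,g)\ ,\qquad S=\sum_{j=1}^D\norm{\Psi_j}_2^2\ .
$$
There are at most $K^2/2$ pairs of vertices. So part (3) of the proposition and~\eqref{eq:pair} give
\begin{equation}\label{eq:Slower}
\lambda\norm g_2\leq K^2S\ .
\end{equation}
It remains to bound $S$ from above.

\subsubsection*{A second functional}
The vector $v=(a,g)\in\CH^D\oplus\CH$ is $2\eps$-diffuse and has norm $\sqrt2\norm g_2$. Every $(b,h)\in C(v)$ satisfies
\begin{equation}\label{eq:constraints}
|h|\leq1\ ,\qquad\nnorm h_k\leq\theta\ ,\qquad
\Bigl\|\sum_jz_jb_j\Bigr\|_2^2\leq\eps\sum_jz_j^2\quad\text{for all }z\in\R^D\ ,
\end{equation}
because these conditions hold at $v$ and are closed, convex and $G$-invariant. Keeping the $\Psi_j$ fixed, define
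$$
F(b,h)=\sum_j\int b_j(x_0)\prod_{\omega\neq0}h(x_\omega)\;\Psi_j\,d\mu\type{k-1}\ .
$$
Then $F(v)=S$ and $F(0)=0$.

Let $\omega^*=(0,\dots,0,1)$. The $j$-th term of $F$ is also a value of $\Lambda$. It has $b_j$ at $0$ and $h$ on the rest of the facet $\{\omega_k=0\}$, and it has $a_j$ at $\omega^*$ and $g$ on the rest of the facet $\{\omega_k=1\}$. Compatibility with parallelepipeds therefore shows that $F$ is $G$-invariant.

We claim that $F$ is admissible, with
$$
q_{(b,h)}(c,\phi)=\sum_\omega B_\omega(c,\phi)+\sum_{\{\omega,\omega'\}}B_{\omega,\omega'}(\phi,\phi)\ .
$$
Here $\omega,\omega'$ are distinct nonzero vertices of $\{\omega_k=0\}$. The form $B_\omega$ is obtained from $F(b,h)$ by replacing $b$ by $c$, and $h$ at $\omega$ by $\phi$. The form $B_{\omega,\omega'}$ is obtained by replacing $h$ by $\phi$ at $\omega$ and $\omega'$.

In each term of $F$, only the factors at $0$ and $\omega^*$ can be unbounded. So~\eqref{eq:six} allows us to measure four more factors in $L^2$. Exactly as above, this proves continuity and shows that the remainder is $o(\norm{(c,\phi)}^2)$. We now bound the Hilbert--Schmidt norms, which completes the proof of the claim.

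\subsubsection*{The forms $B_\omega$}
Divide the cube into blocks according to the first two coordinates. Since $k\geq3$, the vertices $0$ and $\omega^*$ lie in the same block. Thus $0,\omega^*,\omega$ lie in a union $A$ of two blocks.

Let $\Phi(x_0,x_{\omega^*},x_\omega)$ be the conditional expectation, given these three coordinates, of the product of all the other factors. These factors equal $g$ or $h$, so they are bounded by $1$ and have seminorm at most $\theta$. Conditioning first on the coordinates in $A$, we obtain from Lemmas~\ref{lem:blocks} and~\ref{lem:indep} that $\norm\Phi_{L^2(\mu^3)}\leq\theta^{K/2}$. Now
$$
B_\omega(c,\phi)=\sum_j\iint c_j(x)\phi(y)\Bigl(\int a_j(x')\Phi(x,x',y)\,d\mu(x')\Bigr)d\mu(x)\,d\mu(y)\ .
$$
The $a_j$ are orthogonal with $\norm{a_j}_2^2\leq\eps$. By Bessel's inequality, $B_\omega$ has Hilbert--Schmidt norm at most $\sqrt\eps\,\theta^{K/2}$.

\subsubsection*{The forms $B_{\omega,\omega'}$}
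The kernel of $B_{\omega,\omega'}$ is the conditional expectation, given $(x_\omega,x_{\omega'})$, of $\sum_jb_j(x_0)\Psi_j$ times a function bounded by $1$. The $\Psi_j$ are measurable with respect to $\CI\type{k-1}$, which is independent of $x_0$. Hence~\eqref{eq:constraints} gives
$$
\Bigl\|\sum_jb_j(x_0)\Psi_j\Bigr\|_2^2\leq\eps\int\sum_j\Psi_j^2\,d\mu\type{k-1}=\eps S\ .
$$
So $B_{\omega,\omega'}$ has Hilbert--Schmidt norm at most $\sqrt{\eps S}$.

\subsubsection*{Conclusion}
There are at most $K/2$ forms of the first kind and $K^2/8$ of the second. Corollary~\ref{cor:var} applies with $2\eps$ in place of $\eps$ and
$$
\beta=\sqrt\eps\,\bigl(K\theta^{K/2}/2+K^2\sqrt S/8\bigr)\ .
$$
It gives $S\leq\eps\norm g_2\bigl(2K\theta^{K/2}+K^2\sqrt S/2\bigr)$. Since $K^2\eps\norm g_2\sqrt S/2\leq S/2+K^4\eps^2\norm g_2^2/8$, we get
$$
S\leq4K\eps\norm g_2\,\theta^{K/2}+K^4\eps^2\norm g_2^2/4\ .
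$$
Insert this in~\eqref{eq:Slower}, divide by $\norm g_2$, and let $\lambda$ tend to $\theta^K/\norm f_2$. With $t=K^3\eps\norm f_2$, the result is
$$
\theta^K\leq4t\,\theta^{K/2}+t^2/4\ .
$$
Therefore $\theta^{K/2}\leq\frac92t$.
\end{proof}

\section{The Structure Theorem and the Inverse Theorem}\label{sec:inverse}

\subsection{Removing the part of small dimension}

\begin{lemma}\label{lem:greedy}
Let $G$ be a $(k-1)$-step nilpotent Lie group generated by $G_0$ and one element. Let $v$ be a vector in an orthogonal representation of $G_0$, with $\norm v\leq1$. Then there is an $\Ad(G)$-invariant subspace $\fm\subset\fg$ with $\codim\fm\leq d$ such that $v-P_\fm v$ is $(k-1)/d$-diffuse.
\end{lemma}
\begin{proof}
Put $\eps=(k-1)/d$ and start with $\fm=\fg$. If $v-P_\fm v$ is not $\eps$-diffuse, choose $\fn$ with $\norm{P_\fn(v-P_\fm v)}^2>\eps\codim\fn$. Lemma~\ref{lem:mautner} gives an $\Ad(G)$-invariant $\fn'$ with $P_{\fn'}\geq P_\fn$ and $\codim\fn'\leq(k-1)\codim\fn$. For $\fm'=\fm\cap\fn'$ we have
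$$
\norm{P_{\fm'}v}^2-\norm{P_\fm v}^2=\norm{P_{\fm'}(v-P_\fm v)}^2>\eps\codim\fn\geq\frac{\codim\fm'-\codim\fm}d\ .
$$
Replace $\fm$ by $\fm'$ and repeat. The subspaces strictly decrease, so the process stops. Summing the inequalities gives $\codim\fm\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
First suppose that $X=G/\Gamma$ is a $(k-1)$-step nilsystem. Apply Lemma~\ref{lem:greedy} to the pair of real and imaginary parts of $f$. By Lemma~\ref{lem:quotient}, $P_\fm f=\E(f\mid Y)$ for a $(k-1)$-step nilsystem factor $Y$ of dimension at most $d$.

The function $f'=f-P_\fm f$ satisfies $|f'|\leq2$ and $\norm{f'}_2\leq1$. So the real and imaginary parts of $f'/2$ are bounded by $1$, have $L^2$ norm at most $1/2$, and are $(k-1)/(4d)$-diffuse. Theorem~\ref{th:diffuse} gives
$$
\nnorm{f'}_k\leq4\bigl(\tfrac92\,8^{k-1}(k-1)\bigr)^{1/\kappa}d^{-1/\kappa}\ .
$$
The constant is largest for $k=3$, where it equals $4\cdot576^{1/4}<19.6$.

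For a general ergodic $X$, choose a $(k-1)$-step nilsystem factor $X'$ with $\nnorm{f-\E(f\mid X')}_k<0.4\,d^{-1/\kappa}$, and apply the first case to $\E(f\mid X')$.
\end{proof}

\subsection{Return to sequences}

\begin{proof}[Proof of Theorem~\ref{th:inverse}]
Let $\eta=d^{-1/\kappa}/3$ and use the notation of Section~\ref{subsec:corr}. Choose an ergodic $\mu$ with $\nnorm f_{\mu,k}\geq\norm\ua_{U(k)}-\eta$. Let $\pi\colon X\to Y$ be the factor given by Theorem~\ref{th:structure}. Choose a smooth $g\neq0$ on $Y$ with $\norm{g-\E(f\mid Y)}_{L^K}\leq\eta$.

The function $F=\nnorm g_k^{1-K}\CD_kg$ is smooth and has dual norm $1$. Moreover,
$$
\Bigl|\int f\cdot F\circ\pi\,d\mu\Bigr|\geq\nnorm g_k-\eta\geq\nnorm{\E(f\mid Y)}_k-2\eta\geq\norm\ua_{U(k)}-21\,d^{-1/\kappa}\ .
$$
Take $y_0$ as in~\eqref{eq:corr} and put $b_n=F(S^ny_0)$. By~\eqref{eq:corr}, $\cor(\ua,\ub)$ is at least the left side.
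\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decomp}]
Keep the notation of the last proof and put $a'_n=g(S^ny_0)$. Expanding the products and using~\eqref{eq:corr}, we get
$$
\norm{\ua-\ua'}_{\uI,k}=\nnorm{f-g\circ\pi}_{\mu,k}\leq21\,d^{-1/\kappa}\ .
$$
Let $\ub$ be any smooth $(k-1)$-step nilsequence of dual norm $1$. The averages of $(a_n-a'_n)b_n$ converge on every sequence of intervals with lengths tending to infinity, necessarily to the same limit. So $\cor(\ua-\ua',\ub)$ can be computed on $\uI$, and it is at most $\norm{\ua-\ua'}_{\uI,k}$. Now apply~\eqref{eq:duality}.
\end{proof}

\section{Examples}\label{sec:examples}

We prove Theorem~\ref{th:lower}. Let $\ub$ be as in that statement, arising from a nilsystem $Y$.

Suppose that $e(-t)$ is not an eigenvalue of $Y$. Then the averages of $b_ne(nt)$ tend to $0$ uniformly, by the mean ergodic theorem and unique ergodicity. The Kronecker factor of $Y$ is a compact abelian Lie group of dimension at most $d$, so the group of eigenvalues has rank at most $d$. Hence, if $1,\alpha_1,\dots,\alpha_m$ are rationally independent, there is a set $A$ of at most $d$ indices such that
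\begin{equation}\label{eq:few}
\text{the averages of }b_n\,e(n(\alpha_j+t))\text{ tend uniformly to $0$ for all }j\notin A,\ t\in\Q\ .
\end{equation}

\subsection{The case $k\geq3$}
Let $m=4^k2^Kd$, index the $\alpha_j$ by $\Z/m\Z$, and set
$$
a_n=e(n\alpha_{n\bmod m})\ ,\qquad a^A_n=1_A(n\bmod m)\,a_n\ .
$$
By~\eqref{eq:few} and~\eqref{eq:duality}, $\cor(\ua,\ub)=\cor(\ua^A,\ub)\leq\norm{\ua^A}_{U(k)}$.

The sequence $\ua^A$ comes from the function $(x,y)\mapsto1_A(x)e(y_x)$ on an ergodic rotation of $\Z/m\Z\times\T^m$. Integrate out the torus variables in its seminorm. We find that $\norm{\ua^A}_{U(k)}^K$ is the probability, for uniform $(x,h)\in(\Z/m\Z)^{k+1}$, that the map $\omega\mapsto x+\omega\cdot h$ takes its values in $A$ and that each of its level sets $B$ satisfies
\begin{equation}\label{eq:balanced}
\sum_{\omega\in B}(-1)^{|\omega|}=0\quad\text{and}\quad\sum_{\omega\in B}(-1)^{|\omega|}\omega=0\ .
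\end{equation}

If $h_1=h_2=0$, the level sets are unions of two-dimensional faces and~\eqref{eq:balanced} holds. The same formula with $A$ replaced by $\Z/m\Z$ thus gives $\norm\ua_{U(k)}^K\geq m^{-2}$.

Conversely, a nonempty set satisfying~\eqref{eq:balanced} has at least three elements. So the event above forces $x\in A$ and $\omega\cdot h=\omega'\cdot h=0$ for two distinct nonzero vertices $\omega,\omega'$. For each such pair, $h\mapsto(\omega\cdot h,\omega'\cdot h)$ maps onto $(\Z/m\Z)^2$. Therefore
$$
\norm{\ua^A}_{U(k)}^K\leq\frac dm\,4^km^{-2}=2^{-K}m^{-2}\ .
$$
Since $\kappa=K/2$, we conclude that
$$
\norm\ua_{U(k)}-\cor(\ua,\ub)\geq\tfrac12m^{-1/\kappa}=\tfrac18\,4^{-k/\kappa}d^{-1/\kappa}\geq\tfrac1{23}\,d^{-1/\kappa}\ .
$$

\subsection{The case $k=2$}
Let $m=2d$. On $\T^m$ put $Z(y)=\sum_je(y_j)$ and $f=Z/\max(|Z|,\eta)$, and let $a_n=f(n\alpha_1,\dots,n\alpha_m)$.

We have $\int|Z|^2=m$ and $\int|Z|^4<2m^2$, so $\int|Z|>\sqrt{m/2}$ by H\"older's inequality. By symmetry, the coefficient of each $e(y_j)$ in $f$ is $m^{-1}\int f\overline Z$. For small $\eta>0$, this exceeds $(2m)^{-1/2}$.

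If $\widehat f(\xi)\neq0$, then $\sum_j\xi_j=1$, so $\xi$ has at least $m$ distinct permutations. Thus $|\widehat f(\xi)|^2\leq1/m$ for all $\xi$, and $\nnorm f_2^4\leq1/m$.

Let $f'$ be obtained from $f$ by deleting the Fourier terms in $e(y_j)$ for $j\notin A$. By~\eqref{eq:few} and~\eqref{eq:duality}, $\cor(\ua,\ub)\leq\nnorm{f'}_2$. At least $m/2$ terms were deleted, so $\nnorm f_2^4-\nnorm{f'}_2^4\geq1/(8m)$. Hence
$$
\nnorm f_2-\nnorm{f'}_2\geq\frac{1/(8m)}{4m^{-3/4}}=\frac{m^{-1/4}}{32}\geq\frac{d^{-1/4}}{40}\ .
$$
This completes the proof of Theorem~\ref{th:lower}.\qed

\section{An application to Gowers norms}\label{sec:finite}

We prove Theorem~\ref{th:finite} using two results of Green and Tao~\cite{GT}, in their terminology.

Their \emph{regularity lemma} applies to $f\colon[N]\to[0,1]$, $\eps>0$ and a growth function $\CF$. It gives $M=O_{k,\eps,\CF}(1)$ and a decomposition $f=f_{\rm nil}+f_{\rm sml}+f_{\rm unf}$ into functions bounded by $1$, with $\norm{f_{\rm sml}}_{L^2[N]}\leq\eps$, $\norm{f_{\rm unf}}_{U^k[N]}\leq1/\CF(M)$, and
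$$
f_{\rm nil}(n)=F(g(n)\Gamma,\,n\bmod q,\,n/N)\in[0,1]\ .
$$
Here $G/\Gamma$ is a filtered nilmanifold of degree at most $k-1$. Its complexity, the integer $q$, and the Lipschitz norm of $F$ are at most $M$, and $g$ is $(\CF(M),N)$-irrational. By truncation, we may take $F$ with values in $[0,1]$.

Their \emph{counting lemma} applies to parallelepipeds, which have the required flag property. Let $g$ be $(A,N)$-irrational. Let $(n,h)$ range over the points of a coset of a fixed lattice lying in a convex subset of $[-N,N]^{k+1}$ of volume $\gg N^{k+1}$. Then, as $A,N\to\infty$, the points $(g(n+\omega\cdot h)\Gamma)_\omega$ become equidistributed, uniformly in $g$. The limit is the Haar measure of the Host--Kra cube nilmanifold of $G/\Gamma$, which is invariant under the action of $G$ on any facet.

\subsection{The upper bound}
Fix $G/\Gamma$, $q$ and $F$, and put $E=G/\Gamma\times\Z/q\Z\times\R/2\Z$. Let $\nu$ be the product of the cube measures of the three factors.

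We first check that Section~\ref{sec:diffuse} applies. Choose a polynomial sequence $n\mapsto(g_0(n),n\alpha)$ in $G\times\R$ with generic Taylor coefficients. It is $(A,N)$-irrational for each $A$ and all large $N$. By the counting lemma, the parallelepipeds of $y_n=(g_0(n)\Gamma,n\bmod q,n\alpha)$ equidistribute for $\nu$. By Leibman~\cite{L}, we can write $y_n=p(T^nx_0)$, where $(X,\mu,T)$ is an ergodic nilsystem and $p\colon X\to E$ is continuous. By the unique ergodicity recalled in Section~\ref{subsec:nil}, $\nu$ is the image of $\mu\type k$. So the action of $G$ on the first factor of $E$ is compatible with parallelepipeds.

Regard $F$ as a function on $E$ that vanishes when the last variable is outside $[0,1]$. Apply Lemma~\ref{lem:greedy} and put $F'=P_\fm F$. By Lemma~\ref{lem:quotient}, $F'$ is the average of $F$ over the fibers of a map $G/\Gamma\to G/L$, where $\dim G/L\leq d$. We give $G/L$ the image filtration. The function $F'$ is Lipschitz on $G/L\times\Z/q\Z\times[0,1]$, with values in $[0,1]$. Theorem~\ref{th:diffuse} gives
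$$
\nnorm{F-F'}_k\leq\bigl(\tfrac92\,8^k(k-1)/d\bigr)^{1/\kappa}\leq8.5\,d^{-1/\kappa}\ .
$$

A parallelepiped in $\R/2\Z$ with all its vertices in $(0,1)$ is a parallelepiped in $\R$. Apply the counting lemma on cosets modulo $q$, after cutting the range of $(n,h)/N$ into small convex pieces. Since $\nnorm{1_{[0,1]}}_k\geq1/2$ on $\R/2\Z$, we obtain
\begin{equation}\label{eq:count}
\norm{(F-F')(g(n)\Gamma,n\bmod q,n/N)}_{U^k[N]}\longrightarrow\frac{\nnorm{F-F'}_k}{\nnorm{1_{[0,1]}}_k}\leq17\,d^{-1/\kappa}
\end{equation}
as $A,N\to\infty$, uniformly over $(A,N)$-irrational $g$.

Now let $\eta=d^{-1/\kappa}/2$. For each $M$, up to isomorphism and a uniform error $\eta$ in $F$, there are only finitely many triples $(G/\Gamma,q,F)$ of complexity at most $M$. Fix an $F'$ for each of them. Choose $\CF(M)\geq1/\eta$ so large that for all these triples, the left side of~\eqref{eq:count} is at most $17\,d^{-1/\kappa}+\eta$ when $A,N\geq\CF(M)$. Choose $\eps$ so small that $\norm{f_{\rm sml}}_{U^k[N]}\leq\eta$, and apply the regularity lemma.

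If $N\geq\CF(M)$, then $\psi(n)=F'(g(n)L,n\bmod q,n/N)$ satisfies
$$
\norm{f-\psi}_{U^k[N]}\leq17\,d^{-1/\kappa}+4\eta\leq20\,d^{-1/\kappa}\ .
$$
Use $n/q$ and $n/(2N)$ as coordinates on $\T^2$ and take a Lipschitz extension of $F'$. This makes $\psi$ a nilsequence on $G/L\times\T^2$, whose complexity is bounded in terms of $k$ and $d$.

If $N<\CF(M)$, then $N$ is bounded in terms of $k$ and $d$. In this case $f$ is itself a function of $n/(2N)\in\T$ with bounded Lipschitz norm.

\subsection{The lower bound}
Let $k\geq3$, fix $M$ and an integer $m$, and let $N\to\infty$.

The $[0,1]$-valued nilsequences in the theorem have a uniform $\frac1{16}$-net on $[N]$ with $O_M(N^{C_kd})$ elements. Indeed, multiplying $g$ on the right by a polynomial sequence in $\Gamma$, we may put its Taylor coefficients in a fixed compact set of dimension at most $k(d+2)$. By the Baker--Campbell--Hausdorff formula, changing these coefficients by $N^{-C'_k}$ moves $g(n)\Gamma$ by $o(1)$ for $n\leq N$. The nilmanifold and the function range over a finite net depending only on $M$.

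For a real function $u$ on $[N]$, let $\widehat u_j(t)$ be the average of $u(n)e(-nt)$ over $n\equiv j\pmod m$. The sum over $n,h_3,\dots,h_k$ in the definition of $\norm u_{U^k[N]}^K$ is nonnegative for each $(h_1,h_2)$. Keep only the pairs with $h_1,h_2\in m\Z$. Then the inequality $\norm\cdot_{U^{k-2}}\gg_k\norm\cdot_{U^1}$, H\"older's inequality, and the Fourier formula for the $U^2$ norm on each residue class give
\begin{equation}\label{eq:classes}
\norm u_{U^k[N]}\gg_k m^{-1/\kappa}\Bigl(\frac1m\sum_j\sup_t|\widehat u_j(t)|^4\Bigr)^{1/4}\ .
\end{equation}

For $\alpha\in\T^m$, let $f_\alpha(n)=\frac12(1+\cos(2\pi n\alpha_{n\bmod m}))$. Outside a set of $\alpha$ of measure $o(1)$, the coefficient of $f_\alpha$ at $\alpha_j$ on the class $j$ is $\frac14+o(1)$ for all $j$. Suppose that $\norm{f_\alpha-\psi}_{U^k[N]}\leq c\,m^{-1/\kappa}$, with $c>0$ small in terms of $k$. By~\eqref{eq:classes}, $|\widehat\psi_j(\alpha_j)|\geq1/8$ for at least half of the indices $j$. Some element of the net then has the same property with $1/16$.

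By Parseval's identity, a fixed element of the net has this property only for a set of $\alpha$ of measure $O_m(N^{-m/2})$. Take $m=\lceil2C_kd\rceil+1$. For large $N$, these sets together have measure $o(1)$. So some $f_\alpha$ is at distance greater than $c\,m^{-1/\kappa}\gg_kd^{-1/\kappa}$ from every $\psi$ allowed in the theorem.\qed

\appendix
\section{Two facts on nilpotent groups}

Let $G$ be an $s$-step nilpotent Lie group generated by $G_0$ and an element $\tau$. Differentiating the $s$-fold commutator with $g\in G$ shows that $(\Ad g-1)^s=0$. Both lemmas below are classical in substance. The first rests on the Mautner phenomenon~\cite{Mo}, and the second on the usual proof that a lattice in a nilpotent group is Zariski dense.

\begin{lemma}\label{lem:mautner}
Fix an orthogonal representation of $G_0$. For every subspace $\fn\subset\fg$ there is an $\Ad(G)$-invariant subspace $\fn'$ with $P_{\fn'}\geq P_\fn$ and $\codim\fn'\leq s\codim\fn$.
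\end{lemma}
\begin{proof}
We claim that the Lie algebra $\fh$ of the stabilizer of any vector $w$ is an ideal. Pass to the universal cover of $G_0$. Then divide by the largest ideal contained in $\fh$, restricting the representation to the vectors that this ideal fixes. We may thus assume that $\fh$ contains no nonzero ideal, and we must show that $\fh=0$.

Otherwise, choose a nonzero $u\in\fh$ lying in the smallest possible term of the upper central series. It is not central. So there are $y\in\fg$ and $i\geq1$ with $z=(\ad u)^iy\neq0$ and $(\ad u)^{i+1}y=0$. For $c\in\R$, put $\gamma_t=\exp(c\,i!\,t^{-i}y)$. As $t\to\infty$,
$$
e^{tu}\gamma_te^{-tu}\to\exp(cz)\qquad\text{and}\qquad\norm{e^{tu}\gamma_te^{-tu}w-w}=\norm{\gamma_tw-w}\to0\ .
$$
Thus $z\in\fh$. But $z$ lies in a smaller term of the upper central series, a contradiction.

By the claim, $P_\fn=P_{\mathfrak i}$, where $\mathfrak i$ is the ideal generated by $\fn$. Put $\fn'=\bigcap_{j=0}^{s-1}\Ad(\tau)^j\mathfrak i$. Since $(\Ad\tau-1)^s=0$, this is also the intersection over all $j\in\Z$. It has the required properties.
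\end{proof}

\begin{lemma}\label{lem:quotient}
Let $\Gamma$ be a discrete cocompact subgroup of $G$ and let $\fm\subset\fg$ be $\Ad(G)$-invariant. There is a closed subgroup $L\supset\Gamma$ such that $G/L$ is an $s$-step nilmanifold of dimension at most $\codim\fm$, and $P_\fm$ is the conditional expectation from $L^2(G/\Gamma)$ onto $L^2(G/L)$.
\end{lemma}
\begin{proof}
The subgroup $N$ generated by $\exp\fm$ is normal. Let $L$ be the closure of $N\Gamma$. A function on $G/\Gamma$ is $N$-invariant if and only if its lift to $G$ is right invariant under $L$. Clearly $\dim G/L\leq\codim\fm$. It suffices to prove that the identity component $L_0$ is normal, since then $G/L=(G/L_0)/(L/L_0)$.

Let $\xi$ span the top exterior power of the Lie algebra of $L$. For $\gamma\in\Gamma$, the unipotent map $\Ad\gamma$ preserves the line $\R\xi$, so it fixes $\xi$. Thus $g\mapsto\Ad(g)\xi$ factors through $G/\Gamma$ and is bounded. For each $g\in G$, the map $n\mapsto\Ad(g)^n\xi$ is a bounded polynomial, so it is constant. Hence $G$ normalizes $L_0$.
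\end{proof}

\begin{thebibliography}{LSS2}

\bibitem[BB]{BB} H.~Brezis and F.~Browder. A general principle on ordered sets in nonlinear functional analysis. {\em Adv. Math.} {\bf 21} (1976), 355--364.

\bibitem[CS]{CS} P.~Candela and B.~Szegedy. Regularity and inverse theorems for uniformity norms on compact abelian groups and nilmanifolds. arXiv:1902.01098.

\bibitem[E]{E} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. {\em Geom. Funct. Anal.} {\bf 23} (2013), 532--569.

\bibitem[ET]{ET} T.~Eisner and T.~Tao. Large values of the Gowers--Host--Kra seminorms. arXiv:1012.3509.

\bibitem[EZ]{EZ} T.~Eisner and P.~Zorin-Kranich. Uniformity in the Wiener--Wintner theorem for nilsequences. arXiv:1208.3977.

\bibitem[F]{F} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. {\em J. Comput. System Sci.} {\bf 65} (2002), 612--625.

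\bibitem[G]{G} W.~T.~Gowers. A new proof of Szemer\'edi's theorem. {\em Geom. Funct. Anal.} {\bf 11} (2001), 465--588.

\bibitem[GP]{GP} B.~Green and S.~Peluse. A polynomial inverse theorem for the $U^4(\mathbf F_p^n)$-norm. arXiv:2612.13906.

\bibitem[GT]{GT} B.~Green and T.~Tao. An arithmetic regularity lemma, an associated counting lemma, and applications. In {\em An irregular mind}, Bolyai Soc. Math. Stud. {\bf 21} (2010), 261--334. Revised version (2020), arXiv:1002.2028.

\bibitem[GTZ]{GTZ} B.~Green, T.~Tao and T.~Ziegler. An inverse theorem for the Gowers $U^{s+1}[N]$-norm. {\em Ann. of Math.} {\bf 176} (2012), 1231--1372.

\bibitem[HK1]{HK1} B.~Host and B.~Kra. Nonconventional ergodic averages and nilmanifolds. {\em Ann. of Math.} {\bf 161} (2005), 397--488.

\bibitem[HK2]{HK2} B.~Host and B.~Kra. Uniformity seminorms on $\ell^\infty$ and applications. {\em J. Anal. Math.} {\bf 108} (2009), 219--276. Numbering as in arXiv:0711.3637.

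\bibitem[HK3]{HK3} B.~Host and B.~Kra. {\em Nilpotent structures in ergodic theory}. Math. Surveys Monogr. {\bf 236}, Amer. Math. Soc., 2018.

\bibitem[L]{L} A.~Leibman. Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold. {\em Ergodic Theory Dynam. Systems} {\bf 25} (2005), 201--213.

\bibitem[LSS1]{LSS1} J.~Leng, A.~Sah and M.~Sawhney. Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm. arXiv:2402.17994.

\bibitem[LSS2]{LSS2} J.~Leng, A.~Sah and M.~Sawhney. Improved bounds for Szemer\'edi's theorem. arXiv:2402.17995.

\bibitem[M]{M} F.~Manners. Quantitative bounds in the inverse theorem for the Gowers $U^{s+1}$-norms over cyclic groups. arXiv:1811.00718.

\bibitem[Mo]{Mo} C.~C.~Moore. The Mautner phenomenon for general unitary representations. {\em Pacific J. Math.} {\bf 86} (1980), 155--169.

\bibitem[T]{T} T.~Tao. Deducing a weak ergodic inverse theorem from a combinatorial inverse theorem. Blog post, 2015.

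\bibitem[V]{V} P.~Van Den Eeckhaut. Factor-closure of pro-nilsystems via local rigidity of nilsystems. Master's thesis, Bonn, 2026. arXiv:2608.26179.

\end{thebibliography}
\end{document}
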